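\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tOh}{\tilde{O}}
\newcommand{\hd}{\delta_{\vec H}}

\title{Directed $L_\infty$ Hausdorff Distance Under Translation:\\ The Role of Parity, Balance and Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Hausdorff distance under translation measures how well a pattern $P$ of $n$ points fits into a set $Q$ of $m$ points in $\R^d$. Under the $L_\infty$-norm it can be computed in time $\tOh((nm)^{d/2})$ (Chan, SoCG'23). Angrick, Buchin, Gokaj and K\"unnemann (2026) gave an $\tOh(n^4m)$ algorithm for $d=3$, asked for which $n,m$ the bound $(nm)^{d/2}$ can be beaten, and raised the possibility of an $\tOh(n^{\lceil d/2\rceil}m^{\lfloor d/2\rfloor})$ algorithm. We prove:
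\begin{itemize}
\item Such an algorithm exists in every odd dimension $d\ge3$, and hence for all $d\ge 2$. It is deterministic and combinatorial. For $d=3$ it takes time $\tOh(n^2m)$.
\item Under the combinatorial clique hypothesis, this bound is optimal for combinatorial algorithms for all $n\le m$ if $d=3$ or $d\ge4$ is even. For odd $d\ge5$ it is optimal up to a factor $\sqrt n$. Thus $(nm)^{d/2}$ can be beaten combinatorially exactly when $d$ is odd and $n$ is polynomially smaller than $m$.
\item For $d=3$ and $m=\Theta(n)$, fast matrix multiplication gives time $O(n^{2.989})$, also for the undirected distance. This breaks the cubic bound of Chew, Dor, Efrat and Kedem (1999).
\end{itemize}
\end{abstract}

\section{Introduction}

For point sets $P,Q\subset\R^d$ of sizes $n$ and $m$, the \emph{directed Hausdorff distance} is $\hd(P,Q)=\max_{p\in P}\min_{q\in Q}\|p-q\|_\infty$. The \emph{undirected} distance is the larger of $\hd(P,Q)$ and $\hd(Q,P)$. In geometric pattern matching the position of $P$ is irrelevant, so one minimizes $\hd(P+\tau,Q)$ over all $\tau\in\R^d$. This is the \textbf{Hausdorff distance under translation (HuT)}. Throughout, $d$ is constant and $\tOh$ hides polylogarithmic factors.

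HuT can be solved in time $\tOh((nm)^{d/2})$. This is due to Chew and Kedem~\cite{CK98} for $d=2$, to Chew, Dor, Efrat and Kedem~\cite{CDEK99} for $d=3$, and to Chan~\cite{Chan23} for $d\ge4$. Bringmann and Nusser~\cite{BN21} gave a matching reduction from Orthogonal Vectors for $d=2$. For $m\le n$, Chan proved a matching conditional lower bound against \emph{combinatorial} algorithms, informally those that avoid fast matrix multiplication.

Angrick, Buchin, Gokaj and K\"unnemann~\cite{ABGK26} discovered that small patterns behave differently. They solve the case $d=3$ in time $\tOh(n^4m)$, which is an improvement for $n\ll m^{1/5}$. They also outline an $\tOh(n^{d+1}m^{\lfloor d/2\rfloor})$ algorithm that presupposes a fast construction of unions of hypercubes. For $d\ge4$ and $n\le m$, their combinatorial lower bound is $(m\sqrt n)^{\lfloor d/2\rfloor-o(1)}$. Their higher-dimensional lower bounds against general algorithms for directed HuT assume the $3$-uniform hyperclique hypothesis, which has since been refuted~\cite{Fischer26,CIMY26}. We do not use that hypothesis.

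\subsection{Our Results}

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Upper bound} & \multicolumn{2}{c}{Conditional lower bound}\\
& previous & here & previous & here\\
\midrule
$d=3$ & $\min\{(nm)^{3/2},n^4m\}$ & $n^2m$ & $n^3$ & $n^2m$\\
even $d\ge4$ & $(nm)^{d/2}$ & unchanged & $n^d+n^{d/4}m^{d/2}$ & $(nm)^{d/2}$\\
odd $d\ge5$ & $(nm)^{d/2}$ & $n^{\frac{d+1}2}m^{\frac{d-1}2}$ & $n^d+n^{\frac{d-1}4}m^{\frac{d-1}2}$ & $n^{\frac d2}m^{\frac{d-1}2}$\\
\bottomrule
\end{tabular}
\caption{Combinatorial algorithms for directed HuT with $n\le m$, ignoring subpolynomial factors. All lower bounds assume the combinatorial clique hypothesis. Previous bounds are from~\cite{CDEK99,Chan23,ABGK26}.}
\label{tab:results}
\end{table}

We address two questions left open in~\cite{ABGK26}.
\begin{center}
\textbf{Question 1:} \emph{Is time $\tOh(n^{\lceil d/2\rceil}m^{\lfloor d/2\rfloor})$ achievable,\\ and at which ratio of $n$ to $m$ does $(nm)^{d/2}$ stop being optimal?}
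\end{center}
For even $d$ this running time is Chan's. Our main result, Theorem~\ref{thm:main}, achieves it for every odd $d\ge3$. It improves on $(nm)^{d/2}$ by a factor $\sqrt{m/n}$, so it is faster as soon as $m$ is polynomially larger than $n$.

Theorem~\ref{thm:lower} gives the lower bounds in Table~\ref{tab:results}. Together with Chan's results, they determine the combinatorial complexity for all ratios of $n$ to $m$ when $d=3$ or $d\ge 4$ is even. In every odd dimension, the cutoff lies at $m=n$. For odd $d\ge5$ and $m>n$ we do not determine the exact complexity: a gap of at most $\sqrt n$ remains.

\begin{center}
\textbf{Question 2:} \emph{Does the lower bound $n^{d-o(1)}$ for $m=\Theta(n)$ extend to general algorithms?}
\end{center}
For $d=3$ it does not. Theorem~\ref{thm:subcubic} solves directed and undirected HuT in time $O((n+m)^{2.989})$.

\paragraph*{On the techniques.}
The main algorithm never constructs a union of hypercubes. It examines overlapping dyadic boxes in the space of translations and gives each box a time budget. A fixed-point argument and a parity argument show that some box containing a solution can be solved within its budget. The fixed point occurs only in the analysis.

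The way we balance $d$ axes among $d+1$ labels and then apply Hall's theorem comes from fair division with a secretive player; see~\cite{FHM19}. Inside a box we run a non-uniform version of Chan's recursion~\cite{Chan13,Chan23}. The lower bounds extend Chan's digit and diagonal encoding. As in~\cite{ABGK26}, they spend two axes on one number; the gain comes from storing further independent digits in each axis.

\section{Preliminaries}

We use the real RAM and write $[d]=\{1,\dots,d\}$.

\begin{definition}[HuT]
Given $P,Q\subset\R^d$ of sizes $n,m$ and $\delta>0$, decide whether $\hd(P+\tau,Q)\le\delta$ for some $\tau\in\R^d$.
\end{definition}

Computing the optimal $\delta$ costs an additional logarithmic factor~\cite[Section~1]{Chan23}. The \emph{combinatorial clique hypothesis} states that for all constants $k\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $k$-clique in a $\nu$-vertex graph in time $O(\nu^{k-\varepsilon})$.

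\subsection{Orthant Problems}\label{sec:orthants}

A \emph{constraint} of \emph{direction} $k$ with \emph{threshold} $a$ is an inequality $x_k\le a$ or $x_k\ge a$. An orthant $q$ is a conjunction of one constraint per direction, with thresholds $q_1,\dots,q_d$. A box is a conjunction of at most two constraints per direction. For the lower bounds we use the following reduction.

\begin{lemma}[{\cite[Lemma 3]{Chan23}}]\label{lem:shapes}
Consider shapes that are unions of orthants, with $m$ orthants in total. Deciding whether $n$ given translates of these shapes have a common point reduces in linear time to HuT with $|P|=O(n)$ and $|Q|=O(m)$.
\end{lemma}

For the algorithms we use a reduction in the opposite direction.

\begin{definition}[Colored Orthant Problem, COP]
Given $n$ nonempty sets of orthants, called \emph{layers}, with $N$ orthants in total, decide whether there is a \emph{feasible} point, that is, a point lying in some orthant of every layer. We require the set of feasible points to be bounded.
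\end{definition}

\begin{lemma}[{cf.\ \cite[Section 1]{Chan23}}]\label{lem:cop}
HuT reduces in time $\tOh(nm)$ to a disjunction of COP instances with $n+2$ layers each and $O(nm)$ orthants altogether.
\end{lemma}

\begin{proof}
Give the cube $q-p+[-\delta,\delta]^d$ the color $p$. We seek a point in cubes of all colors. Cover the cubes by a grid with slabs of width $2\delta$, found by a greedy scan along each axis. Each cube meets $O(1)$ grid cells and agrees with an orthant inside each of them. Every grid cell that meets all colors yields one instance. Two additional layers of one orthant each confine the feasible points to that grid cell.
\end{proof}

We put every COP instance into \emph{rank space}. In each direction, sort the thresholds, placing lower bounds before upper bounds in case of ties, and replace them by $1,\dots,N$. This preserves which families of orthants intersect. Now the thresholds of each direction are distinct, and it suffices to consider points of $U^d$, where $U=\{0,\dots,2^h-1\}$ and $h=\lceil\log_2(N+2)\rceil$. No constraint holds on all of $U^d$.

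\subsection{Domains and Cells}

A \emph{domain} is a product $X=X_1\times\dots\times X_d$ of finite nonempty sets of integers. Its \emph{hull} is its bounding box. A constraint is \emph{live} in $X$ if it takes both truth values on $X$; its threshold then lies in the corresponding side of the hull. An orthant or box is \emph{void} if one of its constraints is false throughout $X$. A \emph{ridge of type $ij$} is a pair of live constraints, of directions $i\ne j$, of the same non-void orthant or box. A \emph{$k$-slab} is a non-void box that has live constraints in direction $k$ and in no other direction.

To \emph{prune} the layers in $X$, drop every layer with an orthant containing $X$, and delete all void orthants. Among the orthants of a layer with exactly one live constraint, keep only the least restrictive one for each direction and each sense of the inequality. Pruning does not change which points of $X$ are feasible.

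A \emph{dyadic interval} has the form $\{a2^s,\dots,(a+1)2^s-1\}$. A \emph{cell} is a product $\Delta=\Delta_1\times\dots\times\Delta_d$ of dyadic intervals in $U$. Its \emph{level} is the vector $t\in\{0,\dots,h\}^d$ with $|\Delta_k|=2^{h-t_k}$. The \emph{parent} of a side is the dyadic interval of twice its length that contains it; the parent of $U$ is $U$. An \emph{enlargement} of $\Delta$ replaces any subset of the sides, possibly none, by their parents.

\section{Combinatorial Complexity of Directed HuT for $d\ge3$}

We prove the lower bounds in Section~\ref{sec:lower} and give the algorithm in Section~\ref{sec:algo}. The two parts are independent.

\subsection{Lower Bounds for All $n\le m$}\label{sec:lower}

A \emph{chain} is a union of nonempty integer boxes $K_t=\prod_i[l_{t,i},u_{t,i}]$, for $t\in[r]$, with $u_{t,i}<l_{t+1,i}$ for all $i$ and all $t<r$. In this subsection an orthant may omit constraints. This is harmless in a bounded range, where the missing thresholds can be put far away.

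\begin{lemma}\label{lem:chain}
For constant $s\ge2$, the complement of a chain of $r$ boxes in $\Z^s$ is a union of $O(r)$ orthants.
\end{lemma}

\begin{proof}
Take $\{x_i<l_{1,i}\}$ and $\{x_i>u_{r,i}\}$ for all $i$, and $\{x_i>u_{t,i},\ x_j<l_{t+1,j}\}$ for all $t<r$ and $i\ne j$. These sets avoid the chain.

Let $x$ lie outside the chain and outside the sets of the first two kinds. Let $t$ be maximal such that $x_i\ge l_{t,i}$ for all $i$. Since $x\notin K_t$, some $i$ has $x_i>u_{t,i}$. Hence $t<r$, and some $j$ has $x_j<l_{t+1,j}$. If $i=j$, any other coordinate satisfies at least one of these two inequalities and can replace $i$ or $j$. So $x$ lies in a set of the third kind.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $d\ge 3$, $a\ge0$ and $b\ge1$ be integer constants, and let $k=\lfloor d/2\rfloor a+db$. Detecting a $k$-clique in a $\nu$-vertex graph reduces, in time $O(n+m)$, to HuT in $\R^d$ with
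\begin{enumerate}
\item[(a)] $n=O(\nu^{2b+2})$ and $m=O(\nu^{a+2})$, and
\item[(b)] if $d=3$, also with $n=O(\nu^{b+2})$ and $m=O(\nu^{a+b+2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct translates of shapes as in Lemma~\ref{lem:shapes}. All thresholds and translation vectors are integral, so it suffices to consider integer points.

Let $A=\nu^a$ and $B=\nu^b$. Partition the axes into $\lfloor d/2\rfloor$ groups of size two or three. Restrict $x$ to $\{0,\dots,AB-1\}^d$ by two orthants, and write $x_i=By_i+z_i$ with $0\le z_i<B$. Call $x$ \emph{consistent} if $y_i$ is constant on each group. We enforce consistency by adding, for each ordered pair $i\ne j$ in a group, the shape
\[
\bigcup_{0\le y<A}\{x_i\ge By,\ x_j\le By+B-1\},
\]
which expresses $y_i\ge y_j$. A consistent point is given by one $y$-value per group and one $z$-value per axis. These are $k$ independent digits in base $\nu$, which we read as $k$ vertices.

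For any two digit positions and any two equal or non-adjacent vertices, we must exclude the set $F$ of consistent points that have these vertices in these positions. There are $O(\nu^2)$ such sets, and the remaining consistent points are exactly the ordered $k$-cliques.

(a) Let $I$ be the set of axes $i$ for which $z_i$ contains one of the two positions, so $|I|\le2$. Let $D$ consist of the consistent points whose $y$-values have the prescribed digits, if any, and that satisfy $z_i=0$ for $i\in I$. Then $F$ is a union of at most $B^{|I|}$ translates of $D$. Moreover, $D$ is a product of chains, one per group, each with at most $A$ boxes. The complement of a product is the union of the complements of its factors. By Lemma~\ref{lem:chain}, it is a shape with $O(A)$ orthants. We add its at most $B^2$ corresponding translates.

(b) There is only one group. If $|I|\le1$, the construction above already uses at most $B$ translates. So let $I=\{i,j\}$. The prescribed digit of $z_i$ confines $x_i$ to $J+\rho\Z$, where $\rho$ divides $B$ and $J\subseteq[0,\rho)$ is an interval. Likewise $x_j$ is confined to $J'+\rho'\Z$, and we may assume $\rho\le\rho'$. In the $(x_i,x_j)$-plane, the rectangles
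\[
(J+yB+r\rho)\times(J'+yB+r\rho'),\qquad 0\le y<A,\quad 0\le r<B/\rho',
\]
form a chain of at most $AB$ boxes. Its translates by $s\rho$ in direction $i$, for integers $|s|<B/\rho$, cover $F$. Every consistent point they cover lies in $F$. So $O(B)$ translates of one shape with $O(AB)$ orthants exclude $F$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\lambda\in(0,1]$ and $\varepsilon>0$. Under the combinatorial clique hypothesis, no combinatorial algorithm solves directed HuT with $n=\Theta(m^\lambda)$ in time
\[
O\big((n^2m)^{1-\varepsilon}\big)\ \text{ for } d=3,\qquad\text{or}\qquad O\big((n^{d/2}m^{\lfloor d/2\rfloor})^{1-\varepsilon}\big)\ \text{ for } d\ge4.
\]
\end{theorem}

\begin{proof}
Let $s$ be a large integer. For $d\ge4$, use Lemma~\ref{lem:reduction}(a) with $a=s$ and $b=\lfloor\lambda s/2\rfloor$, and put $\theta=\lfloor d/2\rfloor+\lambda d/2$. For $d=3$, use part (b) with $b=\lfloor\lambda s\rfloor$ and $a=s-b$, and put $\theta=1+2\lambda$.

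In both cases $k\ge\theta s-d$, $n=O(\nu^{\lambda s+2})$ and $m=O(\nu^{s+2})$. Pad with redundant orthants and translates so that $m=\Theta(\nu^{s+2/\lambda})$ and $n=\Theta(m^\lambda)$. The assumed algorithm then detects $k$-cliques in time $O(m+m^{\theta(1-\varepsilon)})$. Since $\theta>1$, this is $O(\nu^{k-1})$ for large $s$.
\end{proof}

\subsection{A Faster Algorithm in Every Odd Dimension}\label{sec:algo}

We solve COP in time $\tOh(nN^{(d-1)/2})$ for odd $d\ge3$. Step~1 bounds the time needed to solve one cell. Step~2 assigns budgets to cells and shows that every feasible instance has a cell that contains a feasible point and can be solved within its budget. Step~3 lists the cells of positive budget and adds up their budgets.

\paragraph*{Step 1: Solving one cell.}
We adapt Chan's algorithm~\cite{Chan23} to unequal numbers of constraints in the different directions. Part (b) of the lemma is needed only in Section~\ref{sec:subcubic}. A domain is given as an integer box or by lists of values, which then count towards the input size.

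\begin{lemma}\label{lem:local}
Consider a domain $X$, layers and a set $\mathcal B$ of boxes, of total size $s$. Let $g_1,\dots,g_d\ge1$ be powers of two. Suppose that, for all $i\ne j$, at most $g_i^2$ orthants have a live constraint of direction $i$, and $\mathcal B$ has at most $g_ig_j$ ridges of type $ij$.
\begin{enumerate}
\item[(a)] In time $\tOh(s+g_1\cdots g_d)$ we can decide whether $X$ has a feasible point not covered by $\mathcal B$.
\item[(b)] Suppose that $d=3$, there are no layers, and $g_1=g_2=g_3=g$. Given a power of two $\gamma\le g$, we can compute in time $\tOh(s+g^3/\gamma)$ at most $(g/\gamma)^3$ sub-instances $(X',\mathcal B')$ of size $\tOh(\gamma^2)$, with $X'\subseteq X$, $\mathcal B'\subseteq\mathcal B$ and disjoint hulls. In each $X'$, the sets $\mathcal B$ and $\mathcal B'$ cover the same points and have the same ridges. If $X$ has an uncovered point, then so does some $X'$.
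\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=1+\sum_i\log_2g_i$, for the initial values of the $g_i$. A ridge of type $ij$ has \emph{weight} $1/(g_ig_j)$ if it belongs to an orthant and $1/(\Lambda g_ig_j)$ if it belongs to a box, for the current values of the $g_i$. Each recursive call proceeds as follows.
\begin{enumerate}
\item Prune the layers and discard void boxes. Reject if a layer is empty or a box contains the domain.
\item The complement of a layer without ridges is a box. Replace each such layer by this box.
\item For every $k$-slab, delete the values it covers from $X_k$, and discard the slab. Reject if a side becomes empty. Among values of a side that agree on all remaining constraints, keep only one.
\item If all $g_i=1$, try all points. Otherwise pick $k$ with $g_k$ maximal. Every ridge involving direction $k$ is located at a gap between consecutive values of $X_k$. Split $X_k$ at a weighted median of these gaps, halve $g_k$, and recurse on both parts. If there is no such ridge, halve $g_k$ and recurse without splitting.
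\end{enumerate}
Each operation preserves the answer. Let $\Theta$ be the total weight after operation 2. We claim that $\Theta=O(1)$ in every call.

At the root, the orthants have at most $\min(g_i^2,g_j^2)\le g_ig_j$ ridges of type $ij$, and the boxes, including the new ones, have $O(g_ig_j)$. So the claim holds there. A split leaves each part at most half the weight of the ridges involving direction $k$. This compensates for halving $g_k$. Hence only operation 2 can increase the weight.

Consider a call whose parent has weight $\Theta$ and largest parameter $G$. Every inherited layer had a ridge in the parent, so there are at most $\Theta G^2$ of them. If $g_i$ has ever been halved, then $g_i\ge G/2$, and this number is at most $4\Theta g_i^2$. Otherwise at most $g_i^2$ layers have a live constraint of direction $i$, by assumption. In either case, $O((1+\Theta)g_i^2)$ layers have such a constraint. Operation 2 therefore creates $O((1+\Theta)\min(g_i,g_j)^2)$ ridges of type $ij$, of total weight $O((1+\Theta)/\Lambda)$. Thus $1+\Theta$ grows by a factor $1+O(1/\Lambda)$ per level. The depth is less than $\Lambda$, which proves the claim.

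Each layer or box that survives operation 3 has a ridge counted in $\Theta$. A pruned layer has at most $2d$ orthants without a ridge. So the instance then has size $O(\Lambda\max_{i\ne j}g_ig_j)$. Each level at most doubles the number of calls and halves $\prod_ig_i$, and a leaf costs $\Lambda^{O(d)}$. This proves (a).

For (b), stop after operation 3 once all $g_i=\gamma$. At depth $r$ there are at most $2^r$ instances of size $\tOh(g^22^{-2r/3})$, which gives the time bound. Any two sub-instances are separated by a split. A discarded box covers no point and has no ridge in any later domain.
\end{proof}

\paragraph*{Step 2: Some solution lies in a cheap cell.}
Fix a COP instance in rank space. The \emph{$k$-column} of a cell $\Delta$ is the product of its sides other than $\Delta_k$. In each layer, consider the orthants whose constraints of directions other than $k$ hold on the whole column. Among them, select the one with the largest upper bound $x_k\le q_k$ and the one with the smallest lower bound $x_k\ge q_k$, where these exist. The selected orthants are the \emph{walls} of the column. A column has at most $2n$ walls.

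For $k\in[d]$ we define one count for each \emph{label} $j\in\{0,\dots,d\}$.
\begin{itemize}
\item $N_{k0}(\Delta)$ is the number of walls $q$ of the $k$-column with $q_k\in\Delta_k$.
\item For $j\in[d]\setminus\{k\}$ with $|\Delta_j|>1$, $N_{kj}(\Delta)$ is the number of orthants $q$ with $q_k\in\Delta_k$ and $q_j\in\Delta_j$.
\item In all other cases, $N_{kj}(\Delta)=0$.
\end{itemize}
Let $N_k(\Delta)=\sum_{j=0}^dN_{kj}(\Delta)$. Let $F_k(\Delta)$ be the set of orthants counted in this sum, so that $|F_k(\Delta)|\le N_k(\Delta)$.

\begin{lemma}\label{lem:counts}
\begin{enumerate}
\item[(a)] After pruning in $\Delta$, every remaining orthant with a live constraint of direction $k$ belongs to $F_k(\Delta)$.
\item[(b)] If $\Delta'\subseteq\Delta$ are cells, then $F_k(\Delta')\subseteq F_k(\Delta)$.
\item[(c)] If $\Delta$ contains a feasible point $v$ whose coordinate sum is maximum among all feasible points, then $F_k(\Delta)\ne\emptyset$ and $N_{kj}(\Delta)\le N_j(\Delta)$ for all $j,k\in[d]$.
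\end{enumerate}
\end{lemma}

\begin{proof}
(a) An orthant with a second live constraint, of direction $j$, is counted in $N_{kj}(\Delta)$. An orthant with no second live constraint is a wall, because it survived pruning and no orthant of its layer contains $\Delta$.

(b) An orthant counted in $N_{kj}(\Delta')$ with $j\ne0$ is counted in $N_{kj}(\Delta)$. Let $q$ be counted in $N_{k0}(\Delta')$. If its other constraints hold on the $k$-column of $\Delta$, it is a wall there too, since it is extreme in a smaller family. Otherwise one of them, of direction $j$, is live in $\Delta$. Then $q$ is counted in $N_{kj}(\Delta)$.

(c) Increasing $v_k$ by one leaves some layer. That layer has a wall $q$ of the $k$-column of $\{v\}$ with $q_k=v_k$. So $F_k(\{v\})\ne\emptyset$, and (b) gives the first claim. If $|\Delta_k|>1$, then $N_{kj}(\Delta)\le N_{jk}(\Delta)\le N_j(\Delta)$. If $|\Delta_k|=1$, then $N_{kj}(\Delta)\le1\le N_j(\Delta)$, because thresholds are distinct.
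\end{proof}

The next lemma is the only place where the parity of $d$ matters.

\begin{lemma}\label{lem:parity}
Let $d$ be odd. Consider a loopless digraph on $\{0,\dots,d\}$ in which every nonempty $S\subseteq[d]$ has arcs to at least $|S|+1$ distinct vertices. Then $[d]$ can be partitioned into directed cycles and one directed path $k_1\to\dots\to k_r$, where $r$ is odd and $k_r\to0$ is an arc.
\end{lemma}

\begin{proof}
Call a permutation $\sigma$ of $\{0,\dots,d\}$ \emph{admissible} if $i\to\sigma(i)$ is an arc for all $i\in[d]$. It suffices to find one in which the cycle through $0$ has even length.

By Hall's theorem there is an admissible $\sigma$ with $\sigma(0)=0$. As $d$ is odd, it has an odd cycle $C\subseteq[d]$. Write $i\Rightarrow i'$ if $i\to\sigma(i')$ is an arc. Let $S$ be the set of vertices reachable under $\Rightarrow$ from a fixed vertex of $C$. If $0\notin S$, all arcs starting in $S$ end in $\sigma(S)$, contrary to the assumption. So there are distinct vertices $i_\ell\Rightarrow\dots\Rightarrow i_1\Rightarrow i_0=0$ with $i_\ell\in C$.

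Put $\sigma_0=\sigma$ and $\sigma_s=\sigma_{s-1}\circ(0\ i_s)$. By induction, $\sigma_s(0)=\sigma(i_s)$ and $\sigma_s(i_s)=\sigma(i_{s-1})$, so every $\sigma_s$ is admissible. Step $s$ either splits the cycle through $0$ or merges it with the cycle through $i_s$. It leaves all other cycles unchanged. Since $i_\ell\in C$, some step merges the cycle through $0$ with the still intact cycle $C$. This changes the parity of its length, so the length is even just before or just after that step.
\end{proof}

We now define the budgets. For distinct $i,j\in[d]$, let $\bar N_{ij}(\Delta)=\bar N_{ji}(\Delta)$ be the number of orthants with $q_i$ in the parent of $\Delta_i$ and $q_j$ in the parent of $\Delta_j$. Let $\bar N_{k0}(\Delta)$ be the sum of $N_{k0}$ over all enlargements of $\Delta$. For $k\in[d]$ and a fixed-point-free permutation $\pi$ of $[d]\setminus\{k\}$, set
\[
\beta_{k,\pi}(\Delta)=\bar N_{k0}(\Delta)\prod_{i\in[d]\setminus\{k\}}\sqrt{\bar N_{i\pi(i)}(\Delta)} .
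\]

\begin{lemma}\label{lem:cheap}
Let $d\ge3$ be odd, and let $v$ be a feasible point of maximum coordinate sum. There are a cell $\Delta\ni v$ and a pair $k,\pi$ as above with
\[
\sum_{i\in[d]}|F_i(\Delta)|+\prod_{i\in[d]}\sqrt{|F_i(\Delta)|}=O\big(\beta_{k,\pi}(\Delta)\big).
\]
\end{lemma}

\begin{proof}
For $t\in\{0,\dots,h\}^d$, let $\Delta(t)$ be the cell of level $t$ that contains $v$, and put $N_{ij}(t)=N_{ij}(\Delta(t))$. Extend these functions to $[0,h]^d$ by multilinear interpolation on each unit cube, and let $N_i(t)=\sum_jN_{ij}(t)$. Interpolation preserves linear inequalities. So Lemma~\ref{lem:counts}(c) gives $N_i(t)\ge1$ and $N_{ij}(t)\le N_j(t)$ for $i,j\in[d]$. The functions
\[
p_{ij}(t)=\frac{N_{ij}(t)}{N_i(t)},\qquad c_j(t)=\sum_{i\in[d]}p_{ij}(t)
\]
are continuous and satisfy $\sum_{j=0}^dp_{ij}(t)=1$ and $\sum_{j=0}^dc_j(t)=d$.

\emph{Balancing the labels.} Let $j\in[d]$. On the face $t_j=h$ we have $|\Delta_j|=1$, so $c_j(t)=0$. On the face $t_j=0$ we have $\Delta_j=U$. For $i\ne j$ this gives $N_{i0}(t)=0$, because no constraint holds on all of $U^d$. It also gives $N_{ij}(t)\ge N_{ij'}(t)$ for all $j'$. Hence $p_{ij}(t)\ge1/(d-1)$ for all $i\ne j$, and $c_j(t)\ge1$.

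The Poincar\'e--Miranda theorem~\cite{Kulpa97} says that a continuous map $f\colon[0,h]^d\to\R^d$ has a zero if $f_j\ge0$ on $\{t_j=0\}$ and $f_j\le0$ on $\{t_j=h\}$ for all $j$. Apply it to $f_j=c_j-d/(d+1)$. We obtain a point $t$ with $c_j(t)=d/(d+1)$ for all $j\in[d]$. The same then holds for $j=0$.

Fix this $t$. Let $\Delta=\Delta(\lceil t\rceil)$, rounding in each coordinate, and let $w_i=N_i(t)\ge1$. Every cell that contributes to the interpolation at $t$ is an enlargement of $\Delta$. With Lemma~\ref{lem:counts}(b), this yields
\begin{equation}\label{eq:round}
|F_i(\Delta)|\le w_i,\qquad N_{ij}(t)\le\bar N_{ij}(\Delta)\qquad(i\in[d],\ j\ne i).
\end{equation}

\emph{Extracting cycles and a path.} Draw an arc $i\to j$ if $p_{ij}(t)\ge\epsilon:=(d+1)^{-3}$. There are no loops. If a nonempty $S\subseteq[d]$ has arcs to exactly $z$ vertices, then
\[
|S|=\sum_{i\in S}\sum_jp_{ij}(t)\le\frac{zd}{d+1}+\epsilon d^2<\frac{zd+1}{d+1}.
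\]
This forces $z\ge|S|+1$. So Lemma~\ref{lem:parity} provides cycles and a path $k_1\to\dots\to k_r\to0$ with $r$ odd. Let $k=k_r$. Let $\pi$ consist of the cycles and the transpositions $(k_1\,k_2),(k_3\,k_4),\dots,(k_{r-2}\,k_{r-1})$.

\emph{Comparing with the budget.} By~\eqref{eq:round}, every arc $i\to j$ satisfies $w_i\le\bar N_{ij}(\Delta)/\epsilon$. Use this for the arcs of the cycles and for the arcs leaving $k_1,k_3,\dots,k_r$. Since $\bar N$ is symmetric on $[d]$, we get
\[
W:=\prod_{i\text{ on a cycle}}\sqrt{w_i}\ \cdot\prod_{s\text{ odd}}w_{k_s}=O\big(\beta_{k,\pi}(\Delta)\big).
\]
Every arc $i\to j$ with $j\ne0$ also satisfies $w_i\le N_{ij}(t)/\epsilon\le w_j/\epsilon$. Thus $\sqrt{w_{k_{s-1}}w_{k_s}}=O(w_{k_s})$ for odd $s\ge3$. Together with $\sqrt{w_{k_1}}\le w_{k_1}$, this gives $\prod_i\sqrt{w_i}=O(W)$.

Finally, all factors of $W$ are at least $1$. For $i$ on a cycle we have $w_i=O(\sqrt{w_iw_{\pi(i)}})=O(W)$, and for $i$ on the path we have $w_i=O(w_k)=O(W)$. The lemma now follows from~\eqref{eq:round}.
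\end{proof}

\paragraph*{Step 3: Trying all cells within their budgets.}

\begin{theorem}\label{thm:main}
For every odd $d\ge3$, a deterministic combinatorial algorithm solves COP in time $\tOh(nN^{(d-1)/2})$, and directed HuT in time $\tOh(n^{(d+1)/2}m^{(d-1)/2})$.
\end{theorem}

\begin{proof}
For each layer and each of the $2^d$ orientations of an orthant, store the threshold vectors in a range tree. It supports reporting, and finding the extreme value of a coordinate in a range, in polylogarithmic time per query and per output. We then process each of the $O(\log^dN)$ choices of a level, an axis $k$ and a permutation $\pi$ as follows.

\emph{Listing the cells.} First list the $k$-columns with $\bar N_{i\pi(i)}>0$ for all $i\ne k$. The value $\bar N_{ij}$ depends only on $(\Delta_i,\Delta_j)$, and its sum over all such pairs of the given level is at most $4N$. So we need the join of $d-1$ binary relations of size at most $4N$, in which every variable occurs twice. Giving each relation weight $1/2$ is a fractional edge cover. A join of relations of size $O(N)$ with a fractional edge cover of total weight $\rho$ has $O(N^\rho)$ tuples and can be listed in time $\tOh(N+N^\rho)$~\cite{NPRR18}. Here $\rho=(d-1)/2$.

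For each listed column, compute its walls and those of its enlargements in time $\tOh(n)$. This yields all cells of the column with $\bar N_{k0}>0$, together with their budgets.

\emph{Testing a cell.} For each layer, let $a$ be the largest upper bound and $a'$ the smallest lower bound on $x_k$ given by its walls of the column, with $a=-\infty$ or $a'=\infty$ for a missing wall. Store the $n$ pairs $(a,a')$ in a range tree, once per column. Pruning in a cell $\Delta$ of the column keeps a layer exactly if $a<\max\Delta_k$ and $a'>\min\Delta_k$.

To test $\Delta$, report these layers one at a time. Extract the pruned orthants of each by $O(1)$ range queries. Then apply Lemma~\ref{lem:local}(a) with $\mathcal B=\emptyset$ and the smallest valid $g_i$. Abort the whole test after $c\,\beta_{k,\pi}(\Delta)\log^cN$ steps, for a large constant $c$. Accept the instance if some test finds a feasible point.

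\emph{Correctness.} Clearly only feasible instances are accepted. For a feasible instance, take $\Delta,k,\pi$ from Lemma~\ref{lem:cheap}. The budget is positive, so $\Delta$ is tested. As $\Delta$ contains a feasible point, every reported layer retains an orthant. By Lemma~\ref{lem:counts}(a) and Lemma~\ref{lem:local}(a), the test needs time
\[
\tOh\Big(\sum_i|F_i(\Delta)|+\prod_i\sqrt{|F_i(\Delta)|}\Big)=\tOh\big(\beta_{k,\pi}(\Delta)\big).
\]
So it is not aborted, and it succeeds.

\emph{Running time.} Within one column, $\sum_{\Delta_k}\bar N_{k0}(\Delta)=O(n)$, since each of the $O(n)$ walls involved is counted $O(1)$ times. Let $A_i$ be the matrix with entries $\sqrt{\bar N_{i\pi(i)}}$, indexed by $(\Delta_i,\Delta_{\pi(i)})$. Its Frobenius norm is at most $\sqrt{4N}$. The sum of $\prod_{i\ne k}\sqrt{\bar N_{i\pi(i)}}$ over all columns factors over the cycles of $\pi$. A cycle $(i_1\,\dots\,i_s)$ has $s\ge2$ and contributes
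\[
\operatorname{tr}(A_{i_1}\cdots A_{i_s})\le\|A_{i_1}\|_F\cdots\|A_{i_s}\|_F\le(4N)^{s/2}.
\]
So the budgets add up to $O(nN^{(d-1)/2})$, which proves the bound for COP. The bound for HuT follows from Lemma~\ref{lem:cop}, as $N^{(d-1)/2}$ is superadditive for $d\ge 3$.
\end{proof}

Combining Theorems~\ref{thm:lower} and~\ref{thm:main} with Chan's algorithm and his lower bound for $m\le n$~\cite{Chan23} answers Question~1.

\begin{corollary}
Assume the combinatorial clique hypothesis. Let $d\ge3$, $\lambda>0$ and $n=\Theta(m^\lambda)$. The combinatorial complexity of directed HuT is $(nm)^{d/2\pm o(1)}$ if and only if $d$ is even or $\lambda\ge1$. For $d=3$ it is $\min\{(nm)^{3/2},n^2m\}^{1\pm o(1)}$.
\end{corollary}

\section{A Subcubic Algorithm for the Balanced Case in $3$-D}\label{sec:subcubic}

In three dimensions, HuT reduces to deciding whether $N=\tOh(nm)$ boxes cover a domain, which takes time $\tOh(N^{3/2})$ in general~\cite{OY91,Chan13}. We first show that the boxes can be chosen so that every axis-parallel line meets few of them. We then use this property to reduce the expensive part of the problem to triangle detection in sparse graphs. Let $\omega$ be the exponent of matrix multiplication, and put
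\[
\eta=\frac{3-\omega}{21\omega+3}.
\]

\begin{lemma}\label{lem:boxes}
Given a COP instance with $d=3$, we can compute in time $\tOh(N)$ a set of $\tOh(N)$ boxes that covers exactly the infeasible points of $U^3$, such that every axis-parallel line meets $\tOh(n)$ of the boxes.
\end{lemma}

\begin{proof}
For a layer $L$, call a cell \emph{free} if it meets no orthant of $L$. We output the inclusion-maximal free cells of every layer. They cover exactly the infeasible points.

The cells of one level form a grid, and those meeting a given orthant form an orthant of this grid. So the free cells of any axis-parallel row are consecutive. A maximal free cell cannot be merged with a sibling, so it ends such a run in each of the three directions. Therefore a line meets at most two maximal free cells per layer and level.

The complement of a union of $s$ congruent axis-parallel cubes in general position in $\R^3$ can be decomposed into $\tOh(s)$ boxes in time $\tOh(s)$~\cite{AS21,ASS24}. Within the bounded grid, our orthants agree with such cubes once their thresholds are moved outwards by distinct small amounts. So we can cover the free grid points, and no others, by $\tOh(|L|)$ grid boxes. A maximal free cell is a corner of any such box that contains it. We check all corners for maximality by range queries.
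\end{proof}

\begin{lemma}\label{lem:cover}
Consider coverage instances in $\Z^3$, each consisting of a domain and some boxes, of total size $N$. Suppose that in each instance, every axis-parallel line meets $\tOh(\sqrt N)$ boxes. Then we can decide in time $N^{(3-\eta)/2+o(1)}$ whether some domain has an uncovered point.
\end{lemma}

\begin{proof}
Let $M=N^{1/3}$, and let $\gamma=\Theta(N^{\eta/2})$ be a power of two. We regard different instances as lying in different copies of $\Z^3$.

\emph{Blocks.} Apply Lemma~\ref{lem:local}(b), with stopping parameter $\Theta(\sqrt M)$, to every instance of size above $M$. In time $\tOh(N^{4/3})$ we obtain $O(N)$ instances of size $\tOh(M)$ with disjoint hulls. Three constraints of a box, one per direction, are simultaneously live in at most one of them. Cut each instance at the direction-$1$ constraints of all its live triples. This leaves $O(N)$ \emph{blocks} of size $\tOh(M)$ with disjoint hulls. In a block, every box has live constraints in at most two directions.

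\emph{Pieces.} Apply Lemma~\ref{lem:local}(b) to each block, with stopping parameter $\gamma$. Number the values of each side of the block consecutively; from now on, ``dyadic'' refers to these numbers. For each sub-instance, split the points of the block in its hull into $\tOh(1)$ products of dyadic intervals, called \emph{pieces}. Altogether we obtain $\tOh(N^{3/2}/\gamma^3)$ pieces with disjoint hulls, in time $\tOh(N^{3/2}/\gamma)$.

Discard the pieces contained in a box of their block. For any other piece and $\{i,j,k\}=[3]$, let $e_k$ be the number of its ridges of type $ij$ and $s_k$ the number of its $k$-slabs, both among the boxes of the block. These numbers are available by range counting, and $e_k=\tOh(\gamma^2)$. Put $c=\sqrt{e_1e_2e_3}$. Call the piece \emph{thin} if $e_ks_k<\gamma c$ for all $k$, and \emph{thick} otherwise.

\emph{Thick pieces.} We solve the sub-instance restricted to the piece by Lemma~\ref{lem:local}(a). For this purpose only, replace any $e_k=0$ by $1$, and say $e_1$ is the largest. If $e_1\le e_2e_3$, take $g_k=\sqrt{e_1e_2e_3}/e_k$. Otherwise take $(g_1,g_2,g_3)=(1,e_3,e_1/e_3)$. After rounding up to powers of two, the time is $\tOh(\gamma^2+c)$.

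To bound the sum of the values $c$, consider a ridge of type $ij$ in a piece, with thresholds $a_i,a_j$, and a $k$-slab of the piece, with a live threshold $a_k$. The point $(a_1,a_2,a_3)$ lies in the hull of the piece, so this ridge and this constraint occur together in no other piece. Moreover, the slab meets the line $\{x_i=a_i,\ x_j=a_j\}$. There are $O(N)$ ridges, so the sum of $e_ks_k$ over all pieces and all $k$ is $\tOh(N^{3/2})$. A thick piece has $c\le\max_ke_ks_k/\gamma$. Hence all thick pieces together take time $\tOh(N^{3/2}/\gamma)$.

\emph{Thin pieces.} We treat the thin pieces of one block together. Assign each non-void box of the block to a coordinate plane that contains its live directions. Let $A_{ij}\subseteq X_i\times X_j$ be the set left uncovered by the projections of the boxes assigned to the plane $ij$. A point of the block is uncovered exactly if its three projections lie in $A_{12}$, $A_{13}$ and $A_{23}$.

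Let $R$ be the projection of a thin piece to the plane $12$. Thinness implies $e_1,e_2,e_3\ge1$. The boxes of this plane cut $R$ into $O((s_1+e_3)(s_2+e_3))$ rectangles, each inside or disjoint from $A_{12}$. Range queries list and classify them in polylogarithmic time each. Thinness also gives
\[
s_1s_2<\frac{\gamma^2c^2}{e_1e_2}=\gamma^2e_3,\qquad s_1<\frac{\gamma c}{e_1}\le\gamma\sqrt{e_2e_3}=\tOh(\gamma^3),
\]
and likewise $s_2=\tOh(\gamma^3)$. So $A_{12}\cap R$ is a union of $\tOh(\gamma^3e_3)$ rectangles.

We compute these rectangles once for each distinct $R$. A ridge of type $12$ is live in only $\tOh(1)$ dyadic rectangles, so the values $e_3$ sum to $\tOh(M)$ over the distinct $R$. Doing the same in the other planes gives $E=\tOh(M\gamma^3)$ rectangles in all. We search for a point whose three projections lie in listed rectangles. Every such point is uncovered, and every uncovered point of a thin piece qualifies.

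This search is a triangle problem; see~\cite{Chan23b} for reductions of this kind. Split the rectangles into dyadic ones, and try all side lengths of the three rectangles sought. Two dyadic intervals intersect exactly if they lie in the same dyadic interval of the larger of their two lengths. Take these intervals as the vertices on each axis, and view each rectangle of the chosen side lengths as an edge. The desired point exists exactly if one of the resulting $\tOh(1)$ tripartite graphs has a triangle. Each has $\tOh(E)$ edges, so this can be decided in time $E^{\alpha+o(1)}$ with $\alpha=2\omega/(\omega+1)$~\cite{AYZ97}.

\emph{Total time.} We spend $\tOh(N^{4/3}+N^{3/2}/\gamma)+N^{1+o(1)}(M\gamma^3)^\alpha$. Our choice of $\eta$ satisfies $1+\alpha/3+3\alpha\eta/2=(3-\eta)/2$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:subcubic}
Directed and undirected HuT in $\R^3$ can be solved deterministically in time $(n+m)^{3-\eta+o(1)}=O((n+m)^{2.989})$.
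\end{theorem}

\begin{proof}
For the directed problem, apply Lemmas~\ref{lem:cop} and~\ref{lem:boxes}, and then Lemma~\ref{lem:cover} with a size bound $N=\tOh((n+m)^2)$ that is at least $(n+m)^2$. The undirected problem reduces to the directed one on two sets of size $n+m$~\cite[Section~2]{ABGK26}. The bound $\omega<2.38$~\cite{CW90} gives $\eta>0.011$.
\end{proof}

With the recently announced bound $\omega\le9/4$~\cite{OpenAI26}, the exponent becomes $3-1/67$.

\section{Open Questions}

\begin{itemize}
\item For odd $d\ge5$ and $m>n$, our combinatorial bounds differ by up to $\sqrt n$. Can the factor $n^{(d+1)/2}$ be lowered to $n^{d/2}$ when $m$ is much larger than $n$?
\item Theorem~\ref{thm:subcubic} improves on the combinatorial bounds only for $d=3$ and nearly balanced inputs. Does matrix multiplication give time $O(n^{2-\varepsilon}m)$ for all $m\ge n$ in $3$-D, or time $O(n^{d-\varepsilon})$ in the balanced case for $d\ge4$?
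\end{itemize}

\end{document}
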